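# A short proof of the degeneration formula in orbifold Donaldson–Thomas theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Zhou's degeneration formula for Donaldson–Thomas invariants of 3-dimensional projective Deligne–Mumford stacks, including the properness of the moduli stacks. Stable limits are found by noetherian induction on the intersection of the limit with the double divisor. The virtual classes are compared by joining two obstruction theories by a line.

## 1. Introduction

### 1.1 Background and motivation

Donaldson–Thomas invariants [Th] are integrals over Hilbert schemes of curves on a threefold. When the threefold degenerates to a union $Y_-\cup_DY_+$, they can be recovered from relative invariants of the two pieces. This was formulated in [MNOP] and proved by Li and Wu [LW], with obstruction theories taken from [MPT]. Zhou [Zh] extended the formula to Deligne–Mumford stacks, and Lin [Lin] treated orbifold stable pairs.

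The longest part of the proof is the existence of limits transverse to the double divisors. In [LW, Zh], the failure of transversality is measured by error polynomials. One lowers the error by resolving a rational map from a surface to a Quot scheme and following the error along the exceptional curves.

For schemes there is a second approach, due to Maulik–Ranganathan [MR] and Kennedy-Hunt [KH]; see also [KR]. It handles all simple normal crossings divisors by reducing to toric varieties, where one uses Tevelev's theorem or Gröbner stratifications. More general toric flattening theorems are attributed in [DHKMS] to Gabber and Thompson.

A second difficulty is the compatibility of obstruction theories under gluing. It requires either a full morphism of distinguished triangles, as in [MPT, LW, Zh], or derived moduli stacks, as in [Liu] for fourfolds.

We replace these two steps by elementary arguments.

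* If a flat limit is not transverse to a double divisor, the local flatness criterion gives a relation between monomials. Subdividing along the Newton polygon of this one relation makes the intersection with each new divisor strictly smaller. Noetherian induction finishes the proof (Lemmas 5.4 and 5.5). The computation takes place in one local ring, so the stack structure plays no role.
* On a proper stack, two perfect obstruction theories with the same complex have the same virtual class (Lemma 6.2). Gluing then needs only one commutative square, which expresses the naturality of the Atiyah class.

### 1.2 Outline

We work over $\mathbb C$, and Chow groups have rational coefficients. Let $\pi:X\to C$ be a *simple degeneration* of relative dimension 3. This is a flat family of projective Deligne–Mumford stacks over a smooth connected pointed curve, with smooth fibers $X_c$ for $c\ne0$. Its central fiber is $Y_-\cup_DY_+$, with $Y_\pm$ smooth and $D$ smooth and connected. Étale locally along $D$, the family is the product of $xy=t$ with an affine space.

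Let $\Lambda=\operatorname{Hom}(K(X),\mathbb Z)$. For $P\in\Lambda$ put
$$\Lambda_P^{spl}=\{\theta=(\theta_-,\theta_+,\theta_0)\in\Lambda^3:\ \theta_-+\theta_+-\theta_0=P\}.$$
Let $\mathcal M^P$ be the moduli stack of stable closed substacks of dimension at most 1 and class $P$ in expanded degenerations of $X$. Let $\mathcal N_\pm^{\theta_\pm,\theta_0}$ be the analogous stacks for the pairs $(Y_\pm,D)$. These are defined in Section 4. Gluing gives a morphism
$$\iota_\theta:\ \mathcal M^\theta:=\mathcal N_-^{\theta_-,\theta_0}\times_{\operatorname{Hilb}_D^{\theta_0}}\mathcal N_+^{\theta_+,\theta_0}\longrightarrow \mathcal M^P\times_C0 .$$
The following is the main theorem of [Zh], together with the foundational statements on which it rests.

**Theorem 1.1 (Degeneration formula – cycle version).** *The stack $\mathcal M^P$ is Deligne–Mumford and proper over $C$. The stacks $\mathcal N_\pm^{\theta_\pm,\theta_0}$ are Deligne–Mumford and proper, and $\operatorname{Hilb}_D^{\theta_0}$ is smooth. The Atiyah classes of the universal ideal sheaves define virtual classes, and*
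$$i_c^![\mathcal M^P]^{\rm vir}=[\operatorname{Hilb}^P_{X_c}]^{\rm vir}\qquad(c\neq0),$$
$$i_0^![\mathcal M^P]^{\rm vir}=\sum_{\theta\in\Lambda_P^{spl}}\iota_{\theta*}\operatorname{diag}^!\Big([\mathcal N_-^{\theta_-,\theta_0}]^{\rm vir}\times[\mathcal N_+^{\theta_+,\theta_0}]^{\rm vir}\Big).$$
*Here $i_c$ is the inclusion of $c$ in $C$, $\operatorname{diag}$ is the diagonal of $\operatorname{Hilb}_D^{\theta_0}$, and the sum is finite.*

Let $\{C_\alpha\}$ be a homogeneous basis of $H^*(\operatorname{Hilb}^{\theta_0}_D)$, and let $(g^{\alpha\beta})$ be the inverse of its intersection matrix.

**Theorem 1.2 (Degeneration formula – numerical version).** *Let $\gamma_1,\dots,\gamma_r\in A^*_{\rm orb}(X)$ have restrictions $\gamma_{i,\pm}$ to $Y_\pm$. Then*
$$\Big\langle\prod_{i=1}^r\tau_{k_i}(\gamma_i)\Big\rangle^P_{X_c}=\sum_{\substack{\theta\in\Lambda_P^{spl},\ \alpha,\beta\\ S\subset\{1,\dots,r\}}}\Big\langle\prod_{i\in S}\tau_{k_i}(\gamma_{i,-})\Big|C_\alpha\Big\rangle^{\theta_-}_{Y_-,D}\,g^{\alpha\beta}\,\Big\langle\prod_{i\notin S}\tau_{k_i}(\gamma_{i,+})\Big|C_\beta\Big\rangle^{\theta_+}_{Y_+,D}.$$

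We quote the construction of the stacks of expansions, and general facts about flatness, ordinary Hilbert schemes, Atiyah classes and virtual pullbacks. We use no lemma of [Zh], no flattening theorem, and no earlier properness theorem for moduli on expansions.

Several supporting ideas are borrowed. Transversality is treated as flatness over a local model, as in [Gi]. The boundedness argument condenses that of [LW, Zh]. The obstruction theory is that of [Th, HT]. Pushing forward from the stack of split expansions follows [AF, ACFW]. Lemma 6.2 is a weak analogue of Siebert's theorem that the virtual class depends only on a K-theory class [Si]. Lemma 5.5 is a special case of toric flattening, and the expansion used for it is modeled on the division algorithm for standard bases. We have not seen the arguments of Gabber and Thompson, and claim no priority over them.

Sections 2–4 set up the moduli stacks and Section 5 proves properness. Section 6 constructs the virtual classes, and Sections 7 and 8 prove the two formulas.

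## 2. Stacks of expanded degenerations and pairs

### 2.1 Standard families

Nothing is expanded over $C\setminus0$. We may therefore shrink $C$ and choose an étale coordinate $t$ vanishing only at $0$. Put $L=\mathcal O_X(Y_+)$. Choose equations $x\in\Gamma(L)$ of $Y_+$ and $y\in\Gamma(L^{-1})$ of $Y_-$ with $xy=t$.

Let $C(k)=C\times_{\mathbb A^1}\mathbb A^{k+1}$, where $t=t_0\cdots t_k$. Li's standard family $X(k)\to C(k)$ is flat, and it is projective over $X\times_CC(k)$. It has $k+1$ charts. The $i$-th is obtained by adjoining sections $x_i$ of $L$ and $y_i$ of $L^{-1}$ with
$$x=t_0\cdots t_{i-1}\,x_i,\qquad y=y_i\,t_{i+1}\cdots t_k,\qquad x_iy_i=t_i.\tag{2.1}$$
Consecutive charts are glued by $y_{i-1}x_i=1$. The torus $\mathbb G_m^k$ acts by scaling $x_1,\dots,x_k$.

The central fiber is a chain
$$X_0[k]=\Delta_0\cup_{D_0}\Delta_1\cup\dots\cup\Delta_k\cup_{D_k}\Delta_{k+1}.$$
Here $\Delta_0=Y_-$, $\Delta_{k+1}=Y_+$, and each $D_i=\{x_i=y_i=0\}$ is a copy of $D$. The *bubbles* $\Delta_1,\dots,\Delta_k$ are copies of $\Delta=\mathbb P_D(\mathcal O\oplus L)$.

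For a smooth pair $(Y,D)$, let $x$ be the canonical section of $L=\mathcal O(D)$. The family $Y(k)\to\mathbb A^k$ is given by the same formulas, with $y=t_k=y_k=0$. Its central fiber $Y[k]$ is the chain without $\Delta_{k+1}$, and $D_k$ is called the *distinguished divisor*. In both cases $p$ denotes the projection to $X$ or $Y$, and we omit $p^*$ for vector bundles.

Consider the pullback of a standard family to a scheme $S$. Étale locally along $\{x_i=y_i=0\}$, it is smooth over the *local model*
$$B=\mathcal O_S[x_i,y_i]/(x_iy_i-t_i).$$
At the distinguished divisor the local model is $B=\mathcal O_S[x_k]$.

### 2.2 The stacks

Let $\mathfrak C\to C$ and $\mathfrak A$ be the stacks of expanded degenerations and expanded pairs. We use two facts from their construction ([Li], [ACFW], [LW, §2]).

1. They are algebraic stacks with separated diagonal, of dimensions 1 and 0. The standard families give smooth atlases $\coprod C(k)\to\mathfrak C$ and $\coprod\mathbb A^k\to\mathfrak A$, invariant under the tori. The automorphism group of $X_0[k]$ or $Y[k]$ is $\mathbb G_m^k$.
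2. Gluing expansions of $(Y_-,D)$ and $(Y_+,D)$ along their distinguished divisors defines $\nu:\mathfrak A\times\mathfrak A\to\mathfrak C_0:=\mathfrak C\times_C0$. Over the chart $C(k)$, this is the map $\coprod_i\{t_i=0\}\to\{t_0\cdots t_k=0\}$.

In particular, $\nu$ is finite and birational onto the reduced stack $\mathfrak C_0$.

### 2.3 Expansions over a discrete valuation ring

Let $R=\kappa[[u]]$, with $\kappa\supset\mathbb C$ algebraically closed, and let $K$ be its fraction field. Put $u^\infty=0$. In the degeneration case, fix a map $\operatorname{Spec}R\to C$ sending the closed point to $0$, and choose $u$ so that $t$ is a power of $u$, possibly $u^\infty$.

A *model* of an expansion $W_K$ over $K$ is an expansion over $R$ whose generic fiber is identified with $W_K$. Since $R$ is strictly henselian, a model lifts to a chart, with the closed point going to the origin. Using the torus we arrange $t_i=u^{e_i}$ with $1\le e_i\le\infty$. We call $e_i$ the *length* of $D_i$.

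To *subdivide* $D_i$ is to replace $e_i$ by a finite sequence of lengths with sum $e_i$, at most one of them infinite. For the distinguished divisor, the last length must be the infinite one. By (2.1), the result is a model with a contraction $q$ to the old one. This contraction collapses the new bubbles onto the divisor $D_i$ of the closed fiber and is an isomorphism elsewhere.

**Lemma 2.1.** *Any two models of $W_K$ have a common subdivision.*

*Proof.* Fix a coordinate $z$ on each member of the chain $W_K$. Take $x$ on the first member, a fiber coordinate on each bubble, and $1/y$ on $Y_+$ if it occurs. Each bubble $\Delta_i$ in the closed fiber of a model lies in the closure of exactly one member. On that member, $x_i=z/c_i$ with $c_i\in K^*$.

The quotients of the $c_i$ belonging to one member are powers of $u$. On the end members $Y_\pm$, $Y$ or $X_K$, so are the $c_i$ themselves. On a bubble of $W_K$, their common unit factor is removed by an element of $\mathbb G_m^k(R)$ fixing all the $t_i$. Thus a model is determined by the finite sets of integers $\operatorname{val}(c_i)$, one set for each member. Subdividing amounts to enlarging these sets, so we take unions. ∎

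## 3. Admissible substacks

We use the local flatness criterion in the following form [Mat, Theorem 22.3]. Let $\mathfrak a$ be an ideal in a noetherian ring $B$. Let $A$ be a noetherian local $B$-algebra such that $A/\mathfrak aA$ is nonzero and flat over $B/\mathfrak a$. Then $A$ is $B$-flat if and only if $\operatorname{Tor}_1^B(A,B/\mathfrak a)=0$, and if and only if the surjection
$$\operatorname{gr}_{\mathfrak a}B\otimes_{B/\mathfrak a}A/\mathfrak aA\longrightarrow\operatorname{gr}_{\mathfrak a}A\tag{3.1}$$
is injective. Local rings of stacks are always taken on étale charts.

A closed substack $Z$ of $X_0[k]$ or $Y[k]$ is *admissible along $D_i$* if $\operatorname{Tor}_1(\mathcal O_Z,\mathcal O_{D_i})=0$. It is *admissible* if this holds for $0\le i\le k$. There is no condition on $X_c$ for $c\neq0$. A family is admissible if it is flat with admissible fibers. We write $Z_i=Z\cap\Delta_i$, and call $T_i=Z\cap D_i\subset D$ the *trace* of $Z$ on $D_i$.

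**Lemma 3.1.** *Let $Z$ be a flat family of closed substacks in a family of expansions over $S$. A fiber $Z_s$ is admissible along $D_i$ if and only if $Z$ is flat over the local model $B$ at the points of $Z_s\cap D_i$. Admissibility is open on $S$, and the ideal sheaf of an admissible family is perfect.*

*Proof.* The expansion is smooth over $B$, so the Tor sheaf for $Z_s$ is $\operatorname{Tor}_1^{B_s}(\mathcal O_{Z_s},\kappa(s))$. It vanishes exactly where $Z_s$ is flat over $B_s$. By the fiberwise flatness criterion [EGA, 11.3.10], this is where $Z$ is flat over $B$. Openness follows because the flat locus is open and $D$ is proper.

Finally, near every point, the expansion is smooth and an admissible $Z$ is flat over the same base, namely $B$ or $S$. Hence $\mathcal O_Z$ has finite Tor-dimension on the expansion. ∎

**Lemma 3.2 (Gluing).** *Suppose $t_i=0$ on $S$, so that the family splits as $W=W_-\cup_{D_S}W_+$. Restriction identifies admissible families $Z\subset W$ with pairs of admissible families $Z_\pm\subset W_\pm$ having the same trace $T\subset D_S$. This trace is $S$-flat, and*
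$$0\to\mathcal O_Z\to\mathcal O_{Z_-}\oplus\mathcal O_{Z_+}\to\mathcal O_T\to0\tag{3.2}$$
*is exact. The derived restrictions of the ideal of $Z$ are the ideals of $Z_\pm$ and $T$.*

Here admissibility on $W_\pm$ includes the condition along $D_S$.

*Proof.* Write $B=\mathcal O_S[x,y]/(xy)$. If $Z$ is $B$-flat, the assertions about its restrictions follow by base change and by tensoring with
$$0\to B\to B/y\oplus B/x\to\mathcal O_S\to0 .$$

Conversely, given $Z_\pm$, their common trace is $S$-flat by Lemma 3.1. Define $\mathcal O_Z$ by (3.2). It is a quotient of $\mathcal O_W$, because the ideal of $Z_-$ surjects onto that of $T$. It is $S$-flat, its formation commutes with base change, and $\mathcal O_Z/y=\mathcal O_{Z_-}$ and $\mathcal O_Z/x=\mathcal O_{Z_+}$. On a fiber, the map
$$(x,y)\otimes_B\mathcal O_Z=\mathcal O_{Z_-}\oplus\mathcal O_{Z_+}\to\mathcal O_Z,\qquad(a,b)\mapsto(xa,yb)$$
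is injective. So $Z$ is admissible. ∎

## 4. Moduli of stable substacks

### 4.1 Hilbert polynomials

Projectivity provides a line bundle $H$ on $X$, pulled back from a relatively ample bundle on the coarse space, and a generating sheaf $\mathcal E$. The latter is a vector bundle whose fiber at each geometric point contains every irreducible representation of the stabilizer. This property survives representable pullback.

The *class* in $\Lambda$ of a coherent sheaf $F$ on an expansion is $V\mapsto\chi(F\otimes\mathcal E^\vee\otimes V)$. It is locally constant in flat families, and it determines the polynomial
$$h(F)(n)=\chi(F\otimes\mathcal E^\vee\otimes H^n).$$
Write $h(Z)$ for $h(\mathcal O_Z)$. If $F\ne0$ is a sheaf on $X_0$, the pushforward of $F\otimes\mathcal E^\vee$ to the coarse space is nonzero. Hence $h(F)$ has positive leading coefficient.

For admissible $Z$, the sequence (3.2) gives
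$$h(Z)=h(Z_0)+\sum_{i\ge1}\delta_i,\qquad\delta_i:=h(Z_i)-h(T_{i-1}).\tag{4.1}$$

**Lemma 4.1.** *Let $Z$ be admissible and let $\Delta_i$ be a bubble. The following are equivalent:*

1. *$Z_i=p^{-1}(T_{i-1})$ in $\Delta_i$;*
2. *$\delta_i=0$;*
3. *$Z_i$ is $\mathbb G_m$-invariant.*

*If they fail, $\delta_i$ has positive leading coefficient.*

*Proof.* The kernel of $\mathcal O_{Z_i}\to\mathcal O_{T_{i-1}}$ is $F=\mathcal O_{Z_i}(-D_{i-1})$. As a quotient of $\mathcal O_\Delta(-D_{i-1})$, it has $R^1p_*F=0$. So $\delta_i=h(p_*F)$ has positive leading coefficient unless $p_*F=0$. Clearly (1) implies (2) and (3).

Locally on $D$, write $\Delta_i\setminus D_i=\operatorname{Spec}\mathcal O_D[z]$. Let $f$ be a function on $D$ vanishing on $T_{i-1}$. Under (2), $f$ vanishes on $Z_i$, since it defines a section of $p_*F=0$. Under (3), it vanishes on $Z_i\setminus D_i$, since the ideal is homogeneous in $z$.

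In both cases $Z_i\setminus D_i$ is cut out by an ideal $J\subset z\,\mathcal O_{T_{i-1}}[z]$. By admissibility, $z$ is a nonzerodivisor modulo $J$. So $J=zJ$, and hence $J=0$. Both sides of (1) are the schematic closures of their parts outside $D_i$, which proves (1). ∎

We call such a bubble *trivial*.

### 4.2 The moduli stacks

An admissible $Z$ is *stable* if its stabilizer in $\mathbb G_m^k$ is finite. By Lemma 3.2, this stabilizer is the product of those of the $Z_i$. So $Z$ is stable exactly when it has no trivial bubble.

By [OS, Theorems 1.1 and 1.5, §6], the Hilbert functor of a proper family of Deligne–Mumford stacks is a separated algebraic space, locally of finite type over the base. For a projective family with a polarization and a generating sheaf, the part with fixed Hilbert polynomial is projective.

Apply this to the universal expansions over $\mathfrak C$ and $\mathfrak A$. The stable locus is open, by Lemma 3.1 and semicontinuity of the dimension of stabilizers. It is Deligne–Mumford, since its stabilizers are finite and the characteristic is zero.

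We let $\mathcal M^P$ be the open and closed part of the stable locus over $\mathfrak C$ where $\dim Z\le1$ and the class is $P$. We define $\mathcal N_\pm^{\theta_\pm,\theta_0}$ likewise over $\mathfrak A$, with $\theta_0$ the class of the trace on the distinguished divisor. This trace is flat with finite fibers. It defines a morphism $\operatorname{ev}_\pm$ to the Hilbert scheme $\operatorname{Hilb}_D^{\theta_0}$ of 0-dimensional substacks of class $\theta_0$.

## 5. Properness of the moduli of stable substacks

### 5.1 Boundedness

We need Grothendieck's lemma ([Gr, §2], cf. [HL, Lemma 1.7.9]). On a polarized projective scheme, the quotients of a fixed coherent sheaf that have dimension at most 1 and bounded degree have Euler characteristic bounded below.

**Proposition 5.1.** *The stacks $\mathcal M^P$ and $\mathcal N_\pm^{\theta_\pm,\theta_0}$ are of finite type.*

*Proof.* Over $C\setminus0$, the stack $\mathcal M^P$ is an ordinary Hilbert scheme. It remains to bound the stable $Z$ in $X_0[k]$ or $Y[k]$ with $\dim Z\le1$ and fixed $h(Z)=an+b$.

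For a line bundle $G$ pulled back from the coarse space of $\Delta_i$, let $\deg_GZ_i$ be the coefficient of $n$ in $\chi(\mathcal O_{Z_i}\otimes\mathcal E^\vee\otimes G^n)$. This is the degree of $G$ on an effective 1-cycle of the coarse space. The integers $a_i=\deg_HZ_i$ are nonnegative and have sum $a$.

Let $r$ be divisible by the orders of all stabilizers, so that $r$-th powers of line bundles descend to coarse spaces. Admissibility gives
$$d_i:=\deg_{\mathcal O(rD_i)}Z_i=\sum_{j\in\mathbb Z/r}\chi(\mathcal O_{T_i}\otimes\mathcal E^\vee\otimes L^j)\ \ge\ h(T_i)\ \ge\ 0.$$
The same sum, with $j$ replaced by $-j$, computes $\deg_{\mathcal O(rD_i)}Z_{i+1}$. We have $L=\mathcal O(D_0)$ on $\Delta_0$, and $L=\mathcal O(D_i-D_{i-1})$ on a bubble $\Delta_i$. Choose $m$ so that $H^m\otimes L^{-r}$ is ample on the coarse space of $X_0$ or $Y$. Then
$$d_i=\sum_{j\le i}\deg_{L^r}Z_j\le ma.$$

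Polarize $Y_\pm$ by $H$, and each bubble by $H^{m'}(rD_i)$ for a fixed large $m'$. The degrees of the $Z_i$ are now bounded independently of $k$. Push the quotients $\mathcal E^\vee\to\mathcal O_{Z_i}\otimes\mathcal E^\vee$ to the coarse spaces, which is an exact operation. Grothendieck's lemma bounds the numbers $h(Z_i)(0)$ from below. Hence every summand in (4.1) has constant term at least $-M$, for some $M\ge0$ independent of $Z$ and $k$.

At most $a$ bubbles have $a_i>0$. On the other bubbles, $\delta_i$ is a positive integer by Lemma 4.1. Therefore
$$b\ge(k-a)-(a+2)M,$$
which bounds $k$. Then (4.1) also bounds each $h(Z_i)(0)$ from above. So the $Z_i$ lie in finitely many projective Hilbert schemes. By Lemma 3.2, all our $Z$ occur in one family over a scheme of finite type. ∎

### 5.2 Separatedness

We use the valuative criteria for complete discrete valuation rings with algebraically closed residue field [LMB, Chapter 7]. Away from $0\in C$ there is nothing to prove, so we take the notation of §2.3. Let $Z_K\subset W_K$ be stable. On each model it has a unique $R$-flat extension, namely its schematic closure, which we call its *limit*.

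**Proposition 5.2.** *The stacks $\mathcal M^P$ and $\mathcal N_\pm^{\theta_\pm,\theta_0}$ are separated.*

*Proof.* Suppose the limit $Z$ on some model is stable, and let $q$ be a subdivision. By Lemma 3.1 and base change, $q^{-1}(Z)$ is flat over the new local models. It is therefore the limit on the subdivision, and it is admissible. Its trivial bubbles are exactly the new ones.

Now take two models with stable limits and a common subdivision (Lemma 2.1). Each of the two is recovered from the subdivision by contracting the trivial bubbles of the limit there. So the models are isomorphic, and the isomorphism identifies the limits. ∎

### 5.3 Properness

After a finite extension of $K$, the expansion $W_K$ is $X_K$, $X_0[l]_K$ or $Y[l]_K$, so it has a model. We improve this model in three steps. Replacing $u$ by a root multiplies all lengths by an integer. It changes neither the closed fiber of the model nor that of the limit.

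**Step 1. Divisors of infinite length.**

**Lemma 5.3.** *After a subdivision, the closed fiber of the limit is admissible along every divisor of infinite length.*

*Proof.* Such a divisor extends to a copy of $D_R$. Dropping indices, it is cut out by $\mathfrak a=(x,y)$ in $B=R[x,y]/(xy)$. For the distinguished divisor, set $y=0$ throughout. Let $T=Z\cap D_R$, where $Z$ is the limit.

Suppose $T$ is $R$-flat. For a local ring $A$ of $Z$ along $D_R$, the source of (3.1) has no $u$-torsion. The map is injective after inverting $u$, because $Z_K$ is admissible. So it is injective, and $Z$ is $B$-flat along $D_R$.

If $T$ is not $R$-flat, there is a local function $f$ on $Z$, nonzero on $T$, with $uf=xg_1+yg_2$. Subdivide $\infty$ into $(1,\infty,1)$, or into $(1,\infty)$ for the distinguished divisor. At the new divisor of infinite length we have $x=ux'$ and $y=uy'$. The new limit has no $u$-torsion, so on it $f=x'g_1+y'g_2$. Thus its intersection with $D_R$ is strictly contained in $T$. Since $D_R$ is noetherian, this can happen only finitely often. ∎

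**Step 2. Divisors of finite length.** In this step, traces and admissibility refer to the closed fiber.

**Lemma 5.4.** *Suppose the limit is not admissible along a divisor $D_i$ of finite length. Replace $u$ by a suitable root and subdivide $D_i$ into divisors of length 1. Then the trace of the new limit on each of them is strictly contained in $T_i$.*

*Proof.* Write the local model as $B=R[x,y]/(xy-u^e)$ and put $\mathfrak m=(u,x,y)$. A *monomial* is a product of powers of $u,x,y$ in $B$. Its *order* is the largest $n$ for which it lies in $\mathfrak m^n$. The monomials of order $n$ form a $\kappa$-basis of $\mathfrak m^n/\mathfrak m^{n+1}$.

Let $A$ be the completed local ring of the limit at a point of $T_i$ where it is not $B$-flat. We claim that there is a relation
$$b_1m_1+\dots+b_sm_s=0\quad\text{in }A,\tag{5.1}$$
where $s\ge1$, the $m_j$ are distinct monomials, and no $b_j$ lies in $\mathfrak mA$.

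Since (3.1) is not injective, for some $n$ we have
$$\sum_{\operatorname{ord}m=n}a_mm\in\mathfrak m^{n+1}A$$
with not all $a_m\in\mathfrak mA$. Discard the terms with $a_m\in\mathfrak mA$. Add terms of order $n+1$ to bring the sum into $\mathfrak m^{n+2}A$, again discarding those with coefficient in $\mathfrak mA$, and continue. We obtain a convergent relation $\sum_ma_mm=0$. Its coefficients are not all zero, and the nonzero ones lie outside $\mathfrak mA$.

By Dickson's lemma, the monomials that occur have finitely many minimal elements $m_1,\dots,m_s$ under divisibility. Group each remaining term with some $m_j$ that divides it. This changes the coefficient of $m_j$ by an element of $\mathfrak mA$, and gives (5.1).

Using $y=u^e/x$, write $m_j=u^{\alpha_j}x^{\beta_j}$ with integer exponents. The affine functions $\ell_j(w)=\alpha_j+\beta_jw$ are distinct, and they cross at finitely many rational points. After replacing $u$ by a root and $A$ by its base change, these points are integers. The ring $A/\mathfrak mA$ is unchanged.

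Subdivide $e$ into $(1,\dots,1)$. For $0\le w<e$, the $w$-th new local model is
$$B'=R[x',y']/(x'y'-u),\qquad x=u^wx',$$
and in it
$$m_j=(x')^{\ell_j(w+1)}(y')^{\ell_j(w)}.$$
One of the functions, say $\ell_1$, is strictly smaller than the others on the open interval $(w,w+1)$. Hence $m_j/m_1\in(x',y')$ for $j\neq1$.

After flat base change to $A$, the new limit on this chart has coordinate ring
$$A'=(A\otimes_BB')/(u\text{-power torsion}).$$
The monomial $m_1$ divides a power of $u$, so it can be cancelled from (5.1) in $A'$. This gives $b_1\in(x',y')A'$. The surjection $A/\mathfrak mA\to A'/(x',y')A'$, which describes the inclusion of the new trace in $T_i$, therefore kills the nonzero element $b_1$. ∎

**Lemma 5.5.** *Let $D_i$ have finite length. After replacing $u$ by a root, there is a subdivision of $D_i$ such that the limit is admissible along all the resulting divisors.*

*Proof.* We use noetherian induction on the closed substack $T_i\subset D_\kappa$, for all models and limits at once. If the limit is admissible along $D_i$, we are done. Otherwise apply Lemma 5.4, and then apply the induction hypothesis to each of the finitely many new divisors in turn. Treating one divisor affects neither traces nor admissibility at the others. ∎

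**Step 3. Removing trivial bubbles.**

**Lemma 5.6.** *Suppose the limit $Z$ is admissible and $Z_\kappa$ has a trivial bubble $\Delta_i$. Then contracting $\Delta_i$ gives a model on which the limit is admissible.*

*Proof.* If $e_{i-1}=e_i=\infty$, the bubble persists in the generic fiber. By Lemma 3.2, $\delta_i$ is then the same on both fibers, which contradicts the stability of $Z_K$. So our model is a subdivision of the model $W'$ in which $e_{i-1},e_i$ are replaced by their sum. Let $Z'$ be the limit on $W'$, and let $D'\subset W'_\kappa$ be the image of $\Delta_i$.

Since $T_{i-1}=T_i$, the pieces of $Z_\kappa$ other than $Z_i$ glue to an admissible substack $Z''\subset W'_\kappa$. It agrees with $Z'_\kappa$ away from $D'$. By flatness over the local model, $x+y$ is a nonzerodivisor on $\mathcal O_{Z''}$ along $D'$. So $\mathcal O_{Z''}$ has no sections supported on $D'$, and $Z''\subset Z'_\kappa$.

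By (4.1), the equality $\delta_i=0$ and flatness over $R$,
$$h(Z'')=h(Z_\kappa)=h(Z_K)=h(Z'_\kappa).$$
The kernel $F$ of $\mathcal O_{Z'_\kappa}\to\mathcal O_{Z''}$ is supported on $D'$, where $p$ is finite. Thus $h(p_*F)=h(F)=0$, and so $F=0$. ∎

Steps 1 and 2 produce an admissible limit, and finitely many applications of Step 3 make it stable. Together with Propositions 5.1 and 5.2, this proves the following.

**Theorem 5.7.** *The stack $\mathcal M^P$ is proper over $C$, and the stacks $\mathcal N_\pm^{\theta_\pm,\theta_0}$ are proper.*

## 6. Orbifold Donaldson–Thomas theory

### 6.1 Perfect obstruction theories

Let $M\to\mathfrak B$ be one of $\mathcal M^P\to\mathfrak C$ and $\mathcal N_\pm^{\theta_\pm,\theta_0}\to\mathfrak A$, or one of $\operatorname{Hilb}^P_{X_c}$ and $\operatorname{Hilb}_D^{\theta_0}$ over a point. Let $\varpi:W\to M$ be the family of targets and $\mathbb I$ the universal ideal, which is perfect of rank 1. Put
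$$E=\big(R\varpi_*R\mathcal Hom(\mathbb I,\mathbb I)_0\big)^\vee[-1],$$
where the subscript denotes the traceless part.

The Atiyah class of $\mathbb I$ lies in $\operatorname{Ext}^1(\mathbb I,\mathbb I\otimes\varpi^*L_{M/\mathfrak B})$. By the projection formula, its traceless part is a morphism $\phi:E\to L_{M/\mathfrak B}$. Under Serre duality [Ni], this is the morphism used in [Zh].

We use three general properties of Atiyah classes ([Il, IV.2.3 and IV.3.1], [Ku, §1.1]).

* They commute with pullback.
* For a sheaf with a finite locally free resolution, the trace of the Atiyah class is the Atiyah class of the determinant.
* For a flat family of sheaves, the product with the Kodaira–Spencer class of a square-zero extension is the obstruction to a flat extension. The product with a derivation is the class of the induced first-order deformation.

**Theorem 6.1.** *The morphism $\phi$ is a perfect obstruction theory. The scheme $\operatorname{Hilb}_D^{\theta_0}$ is smooth, and there $\phi$ identifies $E$ with the cotangent bundle.*

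*Proof.* The fibers of $W$ are Gorenstein, and the universal substack has codimension at least 2 in each. So after any base change, sections of line bundles extend uniquely from its complement $U$ [EGA, 19.9.8]. In particular, $\mathcal Hom(\mathbb I,\mathbb I)=\mathcal O$ and $\det\mathbb I=\mathcal O$, and the same holds on fibers.

On a fiber, $R\mathcal Hom(I,I)_0$ thus has cohomology sheaves only in positive degrees. Its hypercohomology vanishes in degrees $\le0$, also after twisting by the dualizing line bundle. The complex is self-dual, so by Serre duality its hypercohomology also vanishes in degrees at least the dimension of the fiber. Hence $E$ is perfect in degrees $[-1,0]$ for 3-dimensional targets, and is a vector bundle for $D$.

By [BF, Theorem 4.5], it remains to check that $\phi$ detects obstructions and is bijective on first-order deformations. We may pass to a chart of $\mathfrak B$ and an affine étale chart of $M$. There $\mathbb I$ has a finite locally free resolution, so its Atiyah class is traceless.

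Let $S\subset\bar S$ be a square-zero extension of affine noetherian $\mathfrak B$-schemes with ideal $J$. Let $S\to M$ classify an ideal $I$. The obstruction class given by $\phi$ lies in $\operatorname{Ext}^2(I,I\otimes J)_0$. It vanishes exactly when $I$ extends to an $\bar S$-flat sheaf $\bar I$.

Such an $\bar I$ is perfect, and $\bar I'=\bar I\otimes(\det\bar I)^{-1}$ is another flat extension of $I$. The sheaf $\bar I'$ is canonically trivial on $U$. The trivialization extends to a map $\bar I'\to\mathcal O$ lifting $I\subset\mathcal O$. This map is injective on fibers, so it is injective with flat cokernel. Hence the substack extends if and only if the sheaf does.

For $\bar S=S[J]$, the map $\phi$ sends a deformation of the substack to the class of its ideal in $\operatorname{Ext}^1(I,I\otimes J)_0$. This is surjective, since passing from $\bar I$ to $\bar I'$ does not change the traceless part of the class. It is injective, since an isomorphism between two such ideals is multiplication by a unit on $U$, and this unit extends to $W$.

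For $D$, the obstruction theory is a vector bundle in degree 0, which gives the last assertion. ∎

### 6.2 Virtual classes

Let $f:M\to\mathfrak B$ be a morphism of Deligne–Mumford type between finite type stacks with affine stabilizers, equipped with a perfect obstruction theory. We use the following facts from [Man, §§3–4].

* **(V1)** For every such stack $\mathfrak B'$ over $\mathfrak B$, there is a virtual pullback $f^!:A_*(\mathfrak B')\to A_*(M\times_{\mathfrak B}\mathfrak B')$. If $\mathfrak B'$ has pure dimension, $f^![\mathfrak B']$ is the virtual class of the pulled-back obstruction theory.
* **(V2)** The maps $f^!$ commute with projective pushforward and with Gysin maps.
* **(V3)** Let $v:M'\to M$. Suppose perfect obstruction theories for $f$, $fv$ and $v$ form a distinguished triangle mapping to the triangle of cotangent complexes. Then $(fv)^!=v^!f^!$.

By Proposition 5.1, our moduli stacks map to finite type open substacks of $\mathfrak C$ and $\mathfrak A$, and we restrict to these. The virtual classes of Theorem 1.1 are the classes $f^![\mathfrak B]$.

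**Lemma 6.2.** *Let $M$ be a proper Deligne–Mumford stack and let $\mathfrak B$ have pure dimension. Two perfect obstruction theories $\phi_0,\phi_1:E\to L_{M/\mathfrak B}$ with the same source define the same virtual class.*

*Proof.* For $M\times\mathbb A^1\to\mathfrak B\times\mathbb A^1$, consider the morphism $\phi_s=(1-s)\phi_0+s\phi_1$. Let $Q$ be its cone. It is an obstruction theory exactly outside the closed set
$$\Sigma=\operatorname{Supp}\mathcal H^0(Q)\cup\operatorname{Supp}\mathcal H^{-1}(Q).$$
By Nakayama's lemma, a point lies outside $\Sigma$ if and only if the derived fiber of $Q$ there has no cohomology in degrees $\ge-1$. So $\Sigma$ misses $M\times\{0,1\}$. Since $M$ is proper, $\Sigma$ misses $M\times V$ for some open $V\subset\mathbb A^1$ containing $0$ and $1$.

We obtain a virtual class on $M\times V$. By (V1) and (V2), its Gysin restrictions at $0$ and $1$ are the two given classes. By excision and homotopy invariance, every class on $M\times V$ is pulled back from $M$. So the two restrictions agree. ∎

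## 7. Degeneration formula – cycle version

### 7.1 Decomposition of the central fiber

Let $f:\mathcal M^P\to\mathfrak C$ be the projection. For $c\ne0$, the fiber of $\mathfrak C$ over $c$ is a point. So (V1) and (V2) give the first formula of Theorem 1.1.

Stability is a condition on individual bubbles. Hence Lemma 3.2 gives
$$\mathcal M^P\times_{\mathfrak C}(\mathfrak A\times\mathfrak A)=\coprod_{\theta\in\Lambda_P^{spl}}\mathcal M^\theta .$$
This stack is finite over $\mathcal M^P\times_C0$, so only finitely many $\mathcal M^\theta$ are nonempty. By Lemma 4.1, different double divisors of a stable $Z$ give different splittings $\theta$. So each $\iota_\theta$ is finite with fibers of length at most 1, and is a closed immersion.

Give $\mathcal M^\theta$ the obstruction theory $E_\theta\to L_{\mathcal M^\theta/\mathfrak A\times\mathfrak A}$ pulled back from $\mathcal M^P$. By §2.2 we have $i_0^![\mathfrak C]=[\mathfrak C_0]=\nu_*[\mathfrak A\times\mathfrak A]$. Applying $f^!$ and using (V1) and (V2), we get
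$$i_0^![\mathcal M^P]^{\rm vir}=\sum_\theta\iota_{\theta*}[\mathcal M^\theta]^{\rm vir}.\tag{7.1}$$

### 7.2 Splitting of the virtual class

Fix $\theta$. Write $\mathcal N=\mathcal N_-^{\theta_-,\theta_0}\times\mathcal N_+^{\theta_+,\theta_0}$, and let $\phi_\pm:E_\pm\to L_{\mathcal N_\pm/\mathfrak A}$ be the obstruction theories of the two factors. Let $v:\mathcal M^\theta\to\mathcal N$ be the inclusion. We write $\Omega$ for the cotangent bundle of $\operatorname{Hilb}_D^{\theta_0}$ and for its pullbacks.

**Proposition 7.1.** $[\mathcal M^\theta]^{\rm vir}=\operatorname{diag}^!\big([\mathcal N_-^{\theta_-,\theta_0}]^{\rm vir}\times[\mathcal N_+^{\theta_+,\theta_0}]^{\rm vir}\big)$.

*Proof.* The derived restriction of the universal ideal $\mathbb I_\pm$ to the distinguished divisor $\mathcal N_\pm\times D$ is the pullback of the universal ideal on $\operatorname{Hilb}_D^{\theta_0}\times D$. Dualizing the restriction of traceless endomorphisms and using Theorem 6.1, we get maps $\rho_\pm:\Omega\to E_\pm$. The Atiyah classes of the two universal ideals both pull back to the Atiyah class of this one sheaf on $\mathcal N_\pm\times D$, relative to $\mathfrak A\times D$. Therefore
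$$\phi_\pm\circ\rho_\pm=d\operatorname{ev}_\pm:\ \Omega\to L_{\mathcal N_\pm/\mathfrak A}.\tag{7.2}$$

Over $\mathcal M^\theta$, the family of targets is a union $W=W_-\cup W_+$. Tensor the sequence
$$0\to\mathcal O_W\to\mathcal O_{W_-}\oplus\mathcal O_{W_+}\to\mathcal O_{\mathcal M^\theta\times D}\to0$$
with $R\mathcal Hom(\mathbb I,\mathbb I)_0$, push forward to $\mathcal M^\theta$, and dualize. By Lemma 3.2, this gives the upper distinguished triangle in the diagram
$$\begin{array}{ccccccc}
\Omega&\xrightarrow{(\rho_-,-\rho_+)}&v^*(E_-\boxplus E_+)&\longrightarrow&E_\theta&\longrightarrow&\Omega[1]\\
\downarrow&&\downarrow&&\ \ \downarrow{\scriptstyle\psi}&&\downarrow\\
L_v[-1]&\longrightarrow&v^*L_{\mathcal N/\mathfrak A\times\mathfrak A}&\longrightarrow&L_{\mathcal M^\theta/\mathfrak A\times\mathfrak A}&\longrightarrow&L_v.
\end{array}$$
The second vertical arrow is $\phi_-\boxplus\phi_+$. The first arises because $v$ is a base change of the diagonal, whose conormal bundle $\Omega$ maps to $\Omega\oplus\Omega$ by $(1,-1)$. The left square commutes by (7.2). Choose any $\psi$ completing it to a morphism of triangles.

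The second and fourth vertical arrows are bijective on $\mathcal H^0$ and surjective on $\mathcal H^{-1}$. By the long exact sequences, so is $\psi$. Thus $\psi$ is a perfect obstruction theory. By (V3) and the product formula [BF, Proposition 5.7], its virtual class is the right side of the proposition.

The left side is defined by another obstruction theory with the same source $E_\theta$. Since $\mathcal M^\theta$ is proper, Lemma 6.2 shows that the two classes are equal. ∎

Theorems 5.7 and 6.1, formula (7.1) and Proposition 7.1 together prove Theorem 1.1. ∎

**Remark 7.2.** Every operation in the proof respects open and closed substacks. So the formula also holds when the moduli stacks are indexed by finer locally constant data, such as numerical classes in $K(Y_\pm)$ and $K(D)$.

## 8. Degeneration formula – numerical version

### 8.1 Descendant invariants

Let $I^\circ X$ be the union of those components of the inertia stack on which the tautological automorphism acts trivially on $L$. On every other component, $x$ and $y$ both vanish. Such components lie over $D$ and miss $X_c$. They contribute nothing to the insertions allowed in [Zh], which are disjoint from $D$.

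For a family of targets $W\to M$, put $I^\circ W=W\times_XI^\circ X$. The projection $\varpi:I^\circ W\to M$ is proper and flat. Indeed, the local model is fixed by the automorphisms in question, so their fixed loci are again smooth over it.

Decompose the pullback of $\mathbb I$ to $I^\circ W$ into eigencomplexes $\mathbb I^{(\zeta)}$. Let $\widetilde{\rm ch}{}^{\rm orb}(\mathbb I)=\sum_\zeta\zeta\operatorname{ch}(\mathbb I^{(\zeta)})$, with degrees shifted by age. With $\sigma$ the inversion on the inertia stack, define an operator on $A_*(M)_{\mathbb C}$ by
$$\tau_k(\gamma)\,\xi=\varpi_*\big(\widetilde{\rm ch}{}^{\rm orb}_{k+2}(\mathbb I)\cdot\sigma^*\gamma\cap\varpi^*\xi\big).$$
The invariants in Theorem 1.2 are the degrees of products of these operators applied to the virtual classes. In the relative case one also caps with $\operatorname{ev}_\pm^*C_\alpha$.

### 8.2 Proof of Theorem 1.2

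The operators $\tau_k(\gamma)$ commute with proper pushforward and with Gysin maps. Since $\mathcal M^P$ is proper over the connected curve $C$, the degree of
$$i_c^!\prod_i\tau_{k_i}(\gamma_i)\,[\mathcal M^P]^{\rm vir}$$
does not depend on $c$. For $c\neq0$ it is the left side of Theorem 1.2. We compute it at $c=0$ by Theorem 1.1.

Over $\mathcal M^\theta$, the family $I^\circ W$ is the union of the flat families $I^\circ W_\pm$, which meet in fiberwise codimension 1. The universal ideal restricts to $\mathbb I_\pm$ by Lemma 3.2. Ages on $I^\circ X$ agree with those on $X_c$ and $Y_\pm$, because the normal bundles carry the trivial action. Hence, on $\mathcal M^\theta$,
$$\tau_k(\gamma)=\tau_k(\gamma_-)+\tau_k(\gamma_+).$$
Expanding the product of the operators gives the sum over $S$.

Finally, pass to cohomology and insert the Künneth decomposition $\sum g^{\alpha\beta}C_\alpha\otimes C_\beta$ of the diagonal of the smooth projective scheme $\operatorname{Hilb}_D^{\theta_0}$. Odd classes pair to zero with algebraic cycles, so no signs occur. This gives the right side. ∎
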